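\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsmath,enumerate,tikz}
\usepackage[utf8]{inputenc}

\newcommand{\qed}{\hfill ~$\square$\bigskip}
\newcommand{\proof}{\noindent{\bf Proof.} }
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\begin{document}

\title{Complexity of the Game Domination Problem on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deciding whether the game domination number of a graph is at most a given integer is known to be PSPACE-complete. We prove that the problem remains PSPACE-complete on trees, even of diameter at most $20$, and on split graphs. The game total domination problem is PSPACE-complete on trees as well. The proofs use an additive dyadic value of positions, which also yields a polynomial algorithm for the game domination number of proper interval graphs.
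\end{abstract}

\noindent{\bf AMS Subj. Class:} 05C57, 68Q17, 05C69

\section{Introduction}

A vertex $u$ of a graph $G$ {\em dominates} the vertices of its closed neighborhood $N[u]$. In the domination game of Bre\v{s}ar, Klav\v{z}ar and Rall~\cite{BKR}, Dominator and Staller alternately select vertices of $G$, and each selected vertex must dominate a vertex that was not dominated before. Play stops when no such vertex exists. Dominator wants the game to be short and Staller wants it to be long. The length of the game under optimal play is the {\em game domination number} $\gamma_g(G)$ if Dominator starts, and is denoted by $\gamma_g'(G)$ if Staller starts. Using open neighborhoods instead of closed ones gives the total domination game~\cite{HKR}, with invariants $\gamma_{tg}$ and $\gamma_{tg}'$. The book~\cite{book} surveys both games.

For fixed $m$, one can test $\gamma_g(G)\le m$ in polynomial time~\cite{KKS}. Bre\v{s}ar, Dorbec, Klav\v{z}ar, Ko\v{s}mrlj and Renault~\cite{BDKKR} proved that the problem is PSPACE-complete when $m$ is part of the input. Analogous theorems followed for the total game~\cite{BH}, the connected game~\cite{Irsic} and the normal-play game~\cite{Brito}. The graphs built in~\cite{BDKKR} contain large cliques and many short cycles. The authors of that paper expected hardness to persist on split graphs, and asked whether (proper) interval graphs admit a polynomial algorithm. We are not aware of an answer to either question, nor of any hardness result for $\gamma_g$ on a class of bounded treewidth.

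In this paper we prove that the problem is PSPACE-complete on trees of diameter at most $20$ (Theorem~\ref{t:main}). In particular, it is PSPACE-complete on graphs that are at once planar, bipartite and chordal, and on graphs of bounded treedepth. The same reduction confirms the expectation about split graphs and applies to the total game on trees. On the positive side, we answer the question of~\cite{BDKKR} for proper interval graphs.

Our main tool assigns a dyadic number to each position by charging the players for their moves. It is an instance of the chilling method that Berlekamp and Wolfe~\cite{BW} used for Go endgames, combined with Conway's simplicity rule~\cite{Conway}. We prove all the properties that we need. A second borrowed idea is to tie two distant parts of an acyclic structure together through the order of play. It appears in the proof by Hilaire, Montfort and Oijid~\cite{HMO} that the Maker--Breaker happy vertex game is PSPACE-complete on trees; see also~\cite{DK}. In the domination game the order of play alone cannot do this, because the values of independent parts of a forest simply add up. Our reduction therefore makes all the parts draw on one common budget.

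Section~\ref{sec:value} introduces the value, and Section~\ref{sec:main} presents the reduction. Section~\ref{sec:conclude} treats the total game and proper interval graphs, and ends with open questions.

\section{A value for the domination game}
\label{sec:value}

Let $H$ be a hypergraph in which every element lies in an edge. A {\em position} is a set $U$ of elements, namely those not yet covered. A move chooses an edge $X$ that meets $U$ and leads to $U\setminus X$. Let $\tau(U)$ and $\tau'(U)$ be the lengths of the game under optimal play when Dominator and Staller, respectively, moves first. The domination game and the total domination game are the cases where the edges are the closed and the open neighborhoods of a graph. In both cases the {\em Continuation Principle}~\cite{KWZ,HKR} holds: if $U'\subseteq U$, then $\tau(U')\le\tau(U)$ and $\tau'(U')\le\tau'(U)$. We write $U-e$ for $U\setminus\{e\}$.

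For a dyadic rational $x$, let $\lambda(x)$ be the largest of $1,\frac12,\frac14,\ldots$ of which $x$ is an integer multiple. We call $x$ {\em simpler} than $x'$ if $\lambda(x)>\lambda(x')$, or if $\lambda(x)=\lambda(x')$ and $x<x'$. Every nonempty bounded open interval $(L,R)$ has a unique simplest number $x$. Since $x-\lambda(x)$ is simpler than $x$, and so is $x+\lambda(x)$ unless $x$ is an integer,
\begin{equation}\label{eq:simple}
L\ge x-\lambda(x), \qquad\text{and}\qquad R\le x+\lambda(x)\ \text{ if } x\notin\mathbb Z.
\end{equation}
If $x'$ is the simplest number of a second interval $(L',R')$, then
\begin{equation}\label{eq:compare}
L<x' \ \text{ and }\ x<R' \quad\text{imply}\quad x\le x',
\end{equation}
because otherwise both numbers would lie in both intervals.

Put $\val(\emptyset)=0$. For $U\ne\emptyset$ let
\[
L(U)=\max_X\, \val(U\setminus X),\qquad R(U)=2+\min_X\, \val(U\setminus X),
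\]
where $X$ ranges over the edges that meet $U$. The {\em value} $\val(U)$ is the simplest number of $(L(U),R(U))$.

\begin{lemma}\label{lem:value}
The value is well defined and has the following properties.
\begin{enumerate}[(i)]
\item (Monotonicity) If $U'\subseteq U$, then $\val(U')\le\val(U)$.
\item (Additivity) If no edge meets both $U$ and $U'$, then $\val(U\cup U')=\val(U)+\val(U')$.
\item The number $2^{|U|}\val(U)$ is an integer.
\end{enumerate}
\end{lemma}

\proof
We prove that $\val(U)$ exists and satisfies (i) by induction on $|U|$. Let $U'$ be a proper subset of $U$, and let $X$ be an edge that meets $U$. If $X$ meets $U'$, then
$\val(U')<2+\val(U'\setminus X)\le 2+\val(U\setminus X)$.
Otherwise $U'\subseteq U\setminus X$, so $\val(U')\le\val(U\setminus X)$. Hence $\val(U')<R(U)$ for every proper subset $U'$. In particular $L(U)<R(U)$, so $\val(U)$ exists, and $\val(U)>L(U)\ge0$. If $U'\neq\emptyset$, induction also gives $L(U')\le L(U)<\val(U)$, and (i) follows from~\eqref{eq:compare}.

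For (ii) we may assume that both sets are nonempty. Put $x=\val(U)$ and $x'=\val(U')$, with $\lambda(x)\le\lambda(x')$, say. By induction, the interval of $U\cup U'$ is the intersection of $(L(U)+x',R(U)+x')$ and $(x+L(U'),x+R(U'))$. It therefore contains $x+x'$. By~\eqref{eq:simple}, if $\lambda(x)<1$ it contains no other multiple of $\lambda(x)$, and if $\lambda(x)=1$ it contains no smaller integer. So $x+x'$ is its simplest number.

For (iii), by induction $L(U)$ and $R(U)$ are multiples of $2^{1-|U|}$, so a multiple of $2^{-|U|}$ lies strictly between them.
\qed

\begin{observation}\label{obs:threshold}
Let $\eta\in\{1,\frac12,\frac14,\ldots\}$, let $t$ be a multiple of $\eta$, and let $U\ne\emptyset$.
\begin{enumerate}[(i)]
\item If $R(U)>t$ and $\val(U)>t-\eta$, then $\val(U)\ge t$.
\item If $L(U)<t$ and $\val(U)<t+\eta$, then $\val(U)\le t$.
\end{enumerate}
\end{observation}

Indeed, if either conclusion failed, then $t$ would lie in $(L(U),R(U))$ and would be simpler than $\val(U)$.

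Call $H$ {\em tame} if every nonempty position $U$ has an element $u$ and an edge $Y$ such that $X\cap U\subseteq Y$ for all edges $X$ containing $u$. If the incidence graph of $H$ is a forest, then $H$ is tame: root each component at an edge, let $u$ be a deepest element of $U$, and let $Y$ be its parent. Tameness is modeled on the maximum neighbors of dually chordal graphs, for which $\tau\le\tau'$ was proved in~\cite{DKR}.

\begin{lemma}\label{lem:round}
If $H$ is tame, then $\tau(U)=\lfloor\val(U)\rfloor$ and $\tau'(U)=\lceil\val(U)\rceil$ for all $U$.
\end{lemma}

\proof
Let $U\neq\emptyset$ and $x=\val(U)$. By induction, $\tau'(U)=1+\lfloor L(U)\rfloor$ and $\tau(U)=\lceil R(U)\rceil-1$. By~\eqref{eq:simple} we have $\lceil x\rceil-1\le L(U)<x$, which settles $\tau'$. For $\tau$ it suffices to show $R(U)\le\lfloor x\rfloor+1$, and~\eqref{eq:simple} gives this unless $x$ is an integer. Take $u$ and $Y$ as in the definition of tameness. No edge meets both $\{u\}$ and $U\setminus Y$, and $\val(\{u\})=1$. Lemma~\ref{lem:value} thus gives $x\ge1+\val(U\setminus Y)\ge R(U)-1$, which settles the integer case.
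\qed

For an integer $s\ge0$, put $g(s)=2-2^{1-s}$.

\begin{lemma}\label{lem:parts}
Suppose that every singleton is an edge of $H$.
\begin{enumerate}[(i)]
\item If $U\neq\emptyset$, then $L(U)=\max_{e\in U}\val(U-e)$. If $U$ lies in an edge, then $\val(U)=g(|U|)$.
\item If $U$ is partitioned into sets $U_j$, each lying in an edge, then $\val(U)\le\sum_j g(|U_j|)$.
\end{enumerate}
\end{lemma}

\proof
The first statement follows from monotonicity. The second follows by induction, since $g(s)$ is the simplest number of $(g(s-1),2)$.

For (ii), let $H'$ have the sets $U_j$ and the singletons as its edges. Each edge of $H'$ lies in an edge of $H$. By induction, monotonicity and (i), the numbers $L$ and $R$ of any nonempty subset of $U$ are at most as large in $H$ as in $H'$. By~\eqref{eq:compare}, the same is then true of its value. In $H'$ the value of $U$ is $\sum_j g(|U_j|)$ by additivity.
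\qed

\section{PSPACE complexity on trees and split graphs}
\label{sec:main}

We study the following problem on restricted classes of graphs.

\begin{center}
\fbox{\parbox{0.85\linewidth}{\noindent
{\sc Game Domination Problem}\\[.8ex]
\begin{tabular}{rl}
{\em Input:} & A graph $G$ and an integer $m$.\\
{\em Question:} & Does $\gamma_g(G)\le m$ hold?
\end{tabular}
}}
\end{center}

As in~\cite{BDKKR}, we reduce from POS-CNF. An instance is a formula $\mathcal F$ in conjunctive normal form without negations, with $k$ variables and $n\ge1$ nonempty clauses. Player~1 and Player~2 alternately claim variables, starting with Player~1, and Player~2 wins exactly when he claims all variables of some clause. Deciding the winner is PSPACE-complete under logarithmic-space reductions~\cite{Schaefer}. An unused variable does not change the winner, so we assume that $k$ is odd.

We first turn $\mathcal F$ into a game whose score depends on disjoint clusters of items. We then encode this game in the value of an acyclic hypergraph, and finally pass to graphs.

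\subsection*{The item game}

For each variable $X$ we create an item $X$ and a {\em pair} of items $\{X^+,X^-\}$. For each clause $C$ and each $X\in C$ we create a pair $\{X_C^+,X_C^-\}$. Number the pairs $1,\ldots,p$. The {\em rank} $\rho(i)$ of an item $i$ is the number of its pair, or $0$ if $i$ is a variable. The number of items is odd, say $2r-1$. We partition the items into {\em clusters} $\Gamma$, each with a {\em bonus} $b(\Gamma)$:
\begin{itemize}
\item for each variable $X$, the clusters $\{X,X^+\}$ and $\{X^-\}\cup\{X_C^-: C\ni X\}$, each with bonus $n$;
\item for each clause $C$, the cluster $\{X_C^+:X\in C\}$, with bonus $1$.
\end{itemize}
Staller and Dominator alternately take a free item, starting with Staller. At any moment, the {\em score} is $kn+1$ times the total rank of Staller's items, plus the bonuses of the clusters that belong entirely to Dominator. The score never decreases. Put $W_0=(kn+1)p(p+1)/2+kn$.

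\begin{lemma}\label{lem:items}
If Player~1 wins on $\mathcal F$, then Staller can keep the score at most $W_0$. If Player~2 wins, then Dominator can force a final score of at least $W_0+1$.
\end{lemma}

\proof
Suppose that Player~1 wins. Staller opens with the first variable of a winning strategy. She answers each variable according to that strategy, and each item of a pair with the other item of the pair. Her total rank is $p(p+1)/2$, and Dominator gets at most one of the two clusters of each variable. If he gets no clause cluster, his bonuses total at most $kn$. If he gets the cluster of a clause $C$, choose a variable $X\in C$ that belongs to Staller. She also has $X_C^-$, so he gets neither cluster of $X$. His bonuses then total at most $(k-1)n+n=kn$.

Suppose that Player~2 wins. Dominator always takes a free item of least rank, so each of his items is followed by an item of Staller of at least the same rank. Assume that her first item has positive rank, or that one of her replies has strictly larger rank. Then her total rank exceeds his, so it is at least $p(p+1)/2+1$, and the score is at least $W_0+1$.

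Otherwise the variables are played first, and then Dominator chooses first in every pair. On the variables he follows a winning strategy of Player~2. If he obtained $X$, he chooses $X^+$ and all the items $X_C^+$. If not, he chooses $X^-$ and all the items $X_C^-$. He gets one cluster of each variable and at least one clause cluster, so again the score is at least $W_0+1$.
\qed

Put $c_i=n+(kn+1)\rho(i)$. The {\em demand} of item $i$ is $n$ if it is free, $n+c_i$ if it is Staller's, and $0$ if it is Dominator's. The {\em load} $w(\Gamma)$ of a cluster is $b(\Gamma)$ if the cluster belongs entirely to Dominator, and is the sum of the demands of its items otherwise. In either case $w(\Gamma)$ is at least $b(\Gamma)$ and at least the sum of the demands. After Staller's $j$th move, $2r-j$ items are not Dominator's and $j$ items are hers. Hence, after each of her moves,
\begin{equation}\label{eq:load}
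\sum_\Gamma w(\Gamma)=2rn+\text{score}.
\end{equation}
Our {\em budget} is $W=2rn+W_0$. The numbers $2r$, $n+c_i$, $b(\Gamma)$ and the number of clusters are all at most $W$.

\subsection*{The hypergraph}

Let $M$ be the least power of two with $M>2W$ and $M\ge256$, and put
\[
\delta=M^{-2},\qquad \eta=M^{-6}=2^{-K},\quad\text{where } K=6\log_2M .
\]
We build a hypergraph $H_{\mathcal F}$ on a set $V$ in three steps; see Fig.~\ref{fig:H}.

\medskip\noindent{\em Blocks.} There are $2r$ disjoint {\em blocks}, whose elements are the {\em core elements}. Item $i$ has a block $S_i$ consisting of $a_i$, $e_i$ and $2M$ {\em bulk} elements. The last block $T$ has $2M$ elements: an element $t_\Gamma$ for each cluster $\Gamma$, and bulk elements. The elements $a_i$ and $t_\Gamma$ are called {\em links}.

\medskip\noindent{\em Offers.} An {\em offer} is a set $Y$ of core elements together with a {\em price} $\pi(Y)$.
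\begin{itemize}
\item Each core element $e$ other than the $a_i$ has an offer $\{e\}$, its {\em guard}, whose price we write as $\pi(e)$. We put $\pi(e_i)=c_i\delta$ and $\pi(t_\Gamma)=(M-b(\Gamma))\delta$. Bulk elements have price $M\delta$, with one exception in each block. The exceptional price is $(M-n-c_i)\delta$ in $S_i$ and $(M+W)\delta$ in $T$.
\item Each cluster has the offer $Q_\Gamma=\{t_\Gamma\}\cup\{a_i:i\in\Gamma\}$, of price $M\delta$.
\item One further offer $Y_0$ consists of a bulk element of $T$. Its price is fixed below.
\end{itemize}
There are at most $2M^2$ offers. Since $2M\cdot M\delta=2$, the prices of the bulk elements of $S_i$ sum to $2-(n+c_i)\delta$. Those of $T$ sum to $2+W\delta$ minus $M\delta$ for each cluster.

\medskip\noindent{\em Coins and boxes.} Each offer $Y$ receives $\nu(Y)$ new elements, its {\em coins}, where
\begin{equation}\label{eq:price}
\pi(Y)+\nu(Y)\eta=2-r\eta .
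\end{equation}
Each coin, together with $K$ new elements, forms a {\em box}. Let $\kappa$ be the total number of coins. We choose $\nu(Y_0)$ with $0\le\nu(Y_0)<1/\eta$ so that
\[
z=(2-\eta)\kappa+4r-(r+1)\eta
\]
is an integer. Then~\eqref{eq:price} defines $\pi(Y_0)$, and $\pi(Y_0)>\frac12$.

\medskip
The {\em main edges} of $H_{\mathcal F}$ are the blocks, the boxes, and the offers extended by their coins. The remaining edges are the singletons. The incidence graph of the elements and the main edges is a tree, in which every main edge is within distance $8$ of $T$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick,
 el/.style={circle,draw,inner sep=0pt,minimum size=1.8mm},
 ed/.style={rectangle,draw,inner sep=3pt}]
\node[ed] (T) at (0,0) {$T$};
\node[el,label=above:{$t_\Gamma$}] (t) at (1.5,0) {};
\node[ed] (Q) at (3,0) {$Q_\Gamma$};
\node[el,label=above:{$a_i$}] (a) at (4.3,0) {};
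\node[ed] (S) at (5.6,0) {$S_i$};
\node[el,label=above:{$e_i$}] (e) at (6.9,0) {};
\node[ed] (G) at (8.3,0) {guard};
\node[el,label=above:{coin}] (u) at (9.8,0) {};
\node[ed] (B) at (11,0) {box};
\node[el] (x) at (12.2,0.4) {};
\node[el] (y) at (12.2,-0.4) {};
\node[el,label=left:{bulk}] (b1) at (0,-1) {};
\node[ed] (G1) at (0,-2) {guard};
\node[ed] (G2) at (1.5,-1) {guard};
\node[el,label=right:{coin}] (u2) at (3,-1) {};
\node[ed] (B2) at (3,-2) {box};
\node[el,label=right:{bulk}] (b2) at (5.6,-1) {};
\node[ed] (G3) at (5.6,-2) {guard};
\draw (T)--(t)--(Q)--(a)--(S)--(e)--(G)--(u)--(B)--(x) (B)--(y);
\draw (T)--(b1)--(G1) (t)--(G2) (Q)--(u2)--(B2) (S)--(b2)--(G3);
\end{tikzpicture}
\end{center}
\caption{Part of the incidence tree. Circles are elements and rectangles are main edges.}
\label{fig:H}
\end{figure}

The idea is as follows. A box is worth $g(K+1)=2-\eta$, and it is worth $g(K)=2-2\eta$ without its coin. So an offer covers its core elements at a net cost of about $\pi(Y)$, whereas a block costs about $2$. Dominator takes item $i$ by playing $S_i$, and Staller takes it by deleting $e_i$. The latter move costs her nothing as long as the blocks remain the cheapest cover of the core, which they do while the total load is within the budget. Her other moves cost her at least $\eta$ each.

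Accordingly, define the {\em cost} of a block to be $2$ and the cost of an offer to be its price.

\begin{observation}\label{obs:cover}
If the core elements of $U$ can be covered by blocks and offers of total cost $c$, then $\val(U)\le(2-\eta)\kappa+c+\delta/2$.
\end{observation}

\proof
By monotonicity we may assume that $U$ contains all boxes. Apply Lemma~\ref{lem:parts}(ii) with one part for each chosen block, one part for each chosen offer (including its coins), and one part for what remains of each box. A chosen offer $Y$ contributes at most $2$ and lowers the contribution of the boxes by $\nu(Y)\eta$. By~\eqref{eq:price}, its net contribution is at most $\pi(Y)+r\eta$. The terms $r\eta$ sum to at most $2M^2r\eta<\delta/2$.
\qed

\begin{lemma}\label{lem:D-win}
If Player~2 wins on $\mathcal F$, then $\val(V)\le z$.
\end{lemma}

\proof
Suppose that $\val(V)>z$. Consider an auxiliary game on pairs $(U,t)$ that starts from $(V,z)$ with Staller to move. In her turn, Staller either deletes an element of $U$, or passes and raises $t$ by $\eta$. In his turn, Dominator plays an edge and lowers $t$ by $2$.

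If $\val(U)>t$ before Staller's turn, then by Observation~\ref{obs:threshold}(ii) and Lemma~\ref{lem:parts}(i) she can achieve $\val(U)\ge t$. Any move of Dominator then restores $\val(U)>t$, because $R(U)>\val(U)$. We let Staller play so that $\val(U)\ge t$ after each of her turns.

Dominator plays the $2r$ blocks one at a time, so Staller has $2r+1$ turns. Call the deletion of an element $e_i$ a {\em pick}, and call item $i$ free while $e_i\in U$. As long as all turns of Staller have been picks, Dominator follows his strategy from Lemma~\ref{lem:items}. In any case he plays the block of a free item whenever there is one, and he plays $T$ last. All these moves are legal, since every block has more than $2r+1$ elements.

After $j$ moves of Dominator we have
\[
t\ge z-2j>(2-\eta)\kappa+2(2r-j)-\delta/2 .
\]
The $2r-j$ unplayed blocks cover the core elements of $U$ at cost $2(2r-j)$. By Observation~\ref{obs:cover}, we reach a contradiction if, after a turn of Staller, some other cover saves at least $\delta$ on this cost. We distinguish three cases.

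\begin{itemize}
\item {\em Staller deletes a core element $e$, and this is not a pick.} At that moment $T$ is unplayed. If $e=a_i$, replace $S_i$ by the guards of $S_i-a_i$. This saves $n\delta$.

Otherwise $\pi(e)\ge(M-W)\delta$. If $e\in T$, replace $T$ by the guards of $T-e$, which cost at most $2+W\delta-\pi(e)$. If $e\in S_i$ and $i\in\Gamma$, replace $T$ and $S_i$ by $Q_\Gamma$ and the guards of $(T\cup S_i)\setminus\{t_\Gamma,a_i,e\}$, which cost at most $4+W\delta-\pi(e)$. Either way we save at least $(M-2W)\delta\ge\delta$.

\item {\em The first $r$ turns of Staller are picks.} Then the item game is over, and $\sum_\Gamma w(\Gamma)\ge W+1$ by Lemma~\ref{lem:items} and~\eqref{eq:load}. The unplayed blocks are $T$ and the blocks of her $r$ items. Cover their bulk elements by guards. For each cluster $\Gamma$, use the guard of $t_\Gamma$ if $\Gamma$ belongs entirely to Dominator, and use $Q_\Gamma$ otherwise. The cost of this cover is
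\[
2(r+1)+\Bigl(W-\sum_\Gamma w(\Gamma)\Bigr)\delta\le2(r+1)-\delta .
\]

\item {\em Neither of the above happens.} Then Staller makes at most $r-1$ picks. Indeed, an $r$th pick after her $r$th turn would be preceded by $r$ moves of Dominator on free items, and there are only $2r-1$ items. So she makes $\alpha$ passes and $\alpha'$ deletions in boxes, with $\alpha+\alpha'\ge r+2$. After her last turn no core element is left, and $t=(2-\eta)\kappa-(r+1)\eta+\alpha\eta$. Since $g(s)-g(s-1)\ge\eta$ for $1\le s\le K+1$, Lemma~\ref{lem:parts}(ii) gives $\val(U)\le(2-\eta)\kappa-\alpha'\eta<t$.
\end{itemize}
Each case leads to a contradiction.
\qed

For the converse we need a lower bound that survives arbitrary moves of Dominator. Call $U$ {\em tidy} if every box lies in $U$, is disjoint from $U$, or misses only its coin. Put $\beta(U)=\sum_B g(|B\cap U|)$, where the sum is over the boxes.

A {\em packing} of $U$ assigns a nonnegative multiple $y(e)$ of $\eta$ to each core element $e$ of $U$, so that $y(S)\le2-\eta$ for every block $S$ and $y(Y)\le\pi(Y)$ for every offer $Y$. Here $y$ of a set is the sum of $y$ over its core elements in $U$.

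\begin{lemma}\label{lem:packing}
If $U$ is tidy and $y$ is a packing of $U$, then $\val(U)\ge\beta(U)+y(U)$.
\end{lemma}

\proof
Put $t=\beta(U)+y(U)$, which is a multiple of $\eta$. We use induction on $|U|$.

Suppose that $U$ contains a coin $u$. Then $\val(U)>\val(U-u)\ge t-\eta$. Playing a main edge leads to a tidy position, to which $y$ restricts as a packing, and it lowers $\beta+y$ by at most $2-\eta$. This is clear for blocks and boxes, and it follows from~\eqref{eq:price} for offers. Every singleton lies in a main edge, so monotonicity and induction give $R(U)\ge t+\eta$. Observation~\ref{obs:threshold}(i) now yields $\val(U)\ge t$.

Suppose that $U$ contains no coin. Let $U'$ consist of the core elements of $U$ that are not links. If some block meets $U$ only in links, add to $U'$ one link of $U$ from one such block. As $U'$ has at most one link, no edge contains elements of $U'$ from two different blocks. Lemmas~\ref{lem:value} and~\ref{lem:parts}(i) give
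\begin{equation}\label{eq:nocoin}
\val(U)\ge\beta(U)+\sum_S g(|S\cap U'|),
\end{equation}
where the sum is over the blocks. The guards force $y(e)\le2/M$ for every non-link $e$, and the offers $Q_\Gamma$ force the sum of $y$ over all links to be at most $W/M<\frac12$.

Consider a block $S$ with $s\ge1$ non-links in $U$. If $s>K$, then $y(S)\le2-\eta\le g(s)$. If $s\le K$, then $y(S)\le 2K/M+\frac12\le1\le g(s)$, because $M\ge256$. The blocks that meet $U$ only in links, if there are any, have total weight less than $\frac12$, and the added link contributes $g(1)=1$. So the right side of~\eqref{eq:nocoin} is at least $t$.
\qed

\begin{lemma}\label{lem:S-win}
If Player~1 wins on $\mathcal F$, then $\val(V)>z$.
\end{lemma}

\proof
Fix Staller's strategy from Lemma~\ref{lem:items}. Consider a state of the item game that is reached under this strategy immediately after one of her moves. It has $2f$ free items for some $f\le r-1$, and $\sum_\Gamma w(\Gamma)\le W$ by~\eqref{eq:load}. Call a tidy position $U$ {\em regular} for this state if its set of core elements is the union of
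\begin{itemize}
\item the blocks $S_i$ of all the free items,
\item the sets $S_i-e_i$ for some (possibly none) of Staller's items, and
\item possibly the block $T$.
\end{itemize}
Let $N(U)$ be the number of blocks that meet $U$. We claim that every regular position satisfies
\[
\val(U)\ge\varphi(U),\qquad\text{where}\quad \varphi(U)=\beta(U)+(2-\eta)N(U)+f\eta .
\]
The claim proves the lemma. Indeed, if $i$ is Staller's first item, then $V-e_i$ is regular with $f=r-1$, so $\val(V)>\val(V-e_i)\ge\varphi(V-e_i)=z$.

We first construct a packing of a regular position $U$. Let $y(a_i)$ be $\delta$ times the demand of $i$, let $y(t_\Gamma)=(M-w(\Gamma))\delta$, and let $y(e)=\pi(e)$ for all other core elements of $U$. These numbers are nonnegative. The constraints of $Q_\Gamma$ and of the guard of $t_\Gamma$ hold because $w(\Gamma)$ is at least the total demand of $\Gamma$ and at least $b(\Gamma)$. The constraints of the other offers clearly hold. Each block $S_i$ that meets $U$ has weight $2$. If $T\subseteq U$, then
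\[
y(T)=2+\Bigl(W-\sum_\Gamma w(\Gamma)\Bigr)\delta\in[2,2+W\delta].
\]
In each block that meets $U$, lower $y$ on one bulk element of price $M\delta$ so that the block has weight exactly $2-\eta$. The result is a packing with $y(U)=(2-\eta)N(U)$.

We prove the claim by induction on $|U|$. If $f=0$, it is Lemma~\ref{lem:packing}. So let $f\ge1$; then $N(U)\ge2f\ge f+1$. If $U$ has no coin, we use~\eqref{eq:nocoin}. Every block that meets $U$ has at least $M$ non-links in $U$, and $N(U)2^{1-M}\le M2^{1-M}\le\eta$. Therefore
\[
\val(U)\ge\beta(U)+N(U)g(M)\ge\beta(U)+2N(U)-\eta\ge\varphi(U).
\]

If $U$ has a coin $u$, then $U-u$ is regular, so $\val(U)>\val(U-u)\ge\varphi(U)-\eta$. By Observation~\ref{obs:threshold}(i) and monotonicity, it remains to show that $\val(U\setminus X)>\varphi(U)-2$ for each main edge $X$ that meets $U$.
\begin{itemize}
\item Let $X$ be a box, the block $T$, or the block of one of Staller's items. Then $U\setminus X$ is regular for the same state, and $\varphi(U\setminus X)\ge\varphi(U)-2+\eta$. Induction applies.
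\item Let $X=S_i$ for a free item $i$. Let Dominator take $i$ in the item game, and let $i'$ be Staller's reply. Then $U''=(U\setminus X)-e_{i'}$ is regular for the new state, and $\varphi(U'')=\varphi(U)-2$. Hence $\val(U\setminus X)>\val(U'')\ge\varphi(U)-2$.
\item Let $X$ be an offer with its coins. By~\eqref{eq:price}, playing $X$ lowers $\beta+y$ by at most $2-r\eta$. Lemma~\ref{lem:packing} gives $\val(U\setminus X)\ge\varphi(U)-f\eta-2+r\eta>\varphi(U)-2$.
\end{itemize}
This proves the claim.
\qed

Since $z$ is an integer, Lemmas~\ref{lem:D-win} and~\ref{lem:S-win} combine as follows.

\begin{corollary}\label{cor:main}
Player~2 wins on $\mathcal F$ if and only if $\lceil\val(V)\rceil\le z$.
\end{corollary}

\subsection*{From the hypergraph to graphs}

The game on $H_{\mathcal F}$ is the domination game on its incidence tree when the vertices representing edges are declared dominated in advance. The next lemma removes the need for this declaration.

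\begin{lemma}\label{lem:transfer}
Consider the hypergraph of the closed, or of the open, neighborhoods of a graph $G$. Let $V(G)$ be partitioned into sets $V',A,\Lambda_1,\ldots,\Lambda_q$, where $|\Lambda_j|=\ell>q\ge1$ for all $j$, and put $Z=V(G)\setminus A$. Suppose that
\begin{enumerate}[(a)]
\item the nonempty intersections of the edges with $Z$ are all the singletons of $Z$, the sets $\Lambda_j$, and some subsets of $V'$, and these sets form a tame hypergraph;
\item there are edges $X_1,\ldots,X_q$ with $X_j\cap Z=\Lambda_j$ whose union contains $A$;
\item $2^{\ell-q-1}\val(V')$ is an integer.
\end{enumerate}
Then $\tau(V(G))=\lceil\val(V')\rceil+2q-1$ and $\tau'(V(G))=\lceil\val(V')\rceil+2q$.
\end{lemma}

\proof
By (a), additivity and Lemma~\ref{lem:parts}(i), we have $\val(Z)=\val(V')+2q-q2^{1-\ell}$. As $0<q2^{1-\ell}<2^{q+1-\ell}$, condition (c) and Lemma~\ref{lem:round} give
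\[
\tau(Z)=\lceil\val(V')\rceil+2q-1,\qquad \tau'(Z)=\lceil\val(V')\rceil+2q .
\]
The Continuation Principle yields the required lower bounds. It also implies $\tau'(U)\le1+\tau(U)$ for every $U$. Moreover, $\tau(U)\le1+\tau'(U\setminus X)$ whenever the edge $X$ meets $U$. Apply these two inequalities alternately, with $X=X_1,\ldots,X_q$ in turn. We obtain
\[
\tau(V(G))\le2q-1+\tau'(V')=2q-1+\lceil\val(V')\rceil,
\]
and $\tau'(V(G))$ is at most one more.
\qed

\begin{theorem}\label{t:main}
The {\sc Game Domination Problem} is PSPACE-complete under logarithmic-space reductions on trees of diameter at most $20$, and on split graphs. The same holds with $\gamma_g'$ in place of $\gamma_g$.
\end{theorem}

\proof
A game on $G$ has at most $|V(G)|$ moves, so both problems are in PSPACE. For hardness, let $I$ be the incidence tree of the elements and the main edges of $H_{\mathcal F}$.

To obtain a tree $G$, let $q$ be the number of main edges and let $\ell=|V|+q+1$. Give each main edge $X$ a new neighbor $h_X$, called a {\em hub}, and attach $\ell$ leaves to each hub. Every vertex is within distance $10$ of $T$, so $G$ has diameter at most $20$.

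To obtain a split graph $G$, let $q=1$ and $\ell=|V|+2$. Starting from $I$, add a single hub with $\ell$ leaves, and turn the hub and the main edges into a clique.

In both cases let $V'=V$, let $A$ consist of the main edges and the hubs, and let $\Lambda_j$ be the set of leaves attached to the $j$th hub. The closed neighborhoods intersect $Z$ in the edges of $H_{\mathcal F}$, the sets $\Lambda_j$ and the single leaves. The incidence graph of these sets is a forest, so condition (a) of Lemma~\ref{lem:transfer} holds. The closed neighborhoods of the hubs satisfy (b), and (c) follows from Lemma~\ref{lem:value}(iii). By Corollary~\ref{cor:main},
\[
\text{Player~2 wins on }\mathcal F\iff\gamma_g(G)\le z+2q-1\iff\gamma_g'(G)\le z+2q .
\]

The numbers $W$, $M$, $1/\eta$, $\kappa$, $|V|$ and $\ell$ are polynomially bounded in $k+n$. A vertex of $G$ is specified by a bounded number of indices of logarithmic length, and adjacency can be read off from these indices and $\mathcal F$. Hence $G$ and the threshold can be produced in logarithmic space. Since PSPACE is closed under complementation, the theorem follows.
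\qed

\section{Conclusions and open problems}
\label{sec:conclude}

Lemma~\ref{lem:transfer} also applies to open neighborhoods. This lets us strengthen the theorem of Bre\v{s}ar and Henning~\cite{BH} in the same way.

\begin{theorem}
Given a tree $G$ and an integer $m$, it is PSPACE-complete to decide whether $\gamma_{tg}(G)\le m$, and also whether $\gamma'_{tg}(G)\le m$. This remains true for trees of bounded diameter.
\end{theorem}

\proof
Start from the incidence tree of all edges of $H_{\mathcal F}$, singletons included. For each edge $X$, add a path $Xh_Xh_X'$, and call $h_X$ and $h_X'$ hubs. Let $q$ be the number of hubs and let $\ell=|V|+q+1$. Attach $\ell$ pendant paths of length two to each hub. The resulting tree $G$ has bounded diameter.

Let $\Lambda_j$ consist of the middle vertices of the paths attached to the $j$th hub. Let $V'$ consist of $V$ and the far ends of all these paths, and let $A$ consist of the edges of $H_{\mathcal F}$ and the hubs. The open neighborhoods that meet $Z$ intersect it in the edges of $H_{\mathcal F}$, the sets $\Lambda_j$, and the single middle vertices and far ends. The open neighborhoods of the hubs cover $A$. By additivity, $\val(V')=\val(V)+q\ell$. So Lemma~\ref{lem:transfer} applies and gives
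\[
\gamma_{tg}(G)=\gamma_{tg}'(G)-1=\lceil\val(V)\rceil+q\ell+2q-1 .
\]
We conclude as in Theorem~\ref{t:main}.
\qed

The value also gives an efficient algorithm when every move breaks the game into independent parts of a restricted form.

\begin{theorem}
If $G$ is a proper interval graph, then $\gamma_g(G)$ and $\gamma_g'(G)$ can be computed in polynomial time.
\end{theorem}

\proof
The vertices can be numbered $1,\ldots,n$ in polynomial time so that each $N[i]$ is an integer interval $[l_i,r_i]$, where the sequences $(l_i)$ and $(r_i)$ are nondecreasing~\cite{LO}. The hypergraph of closed neighborhoods is tame: take $u=\min U$, and let $Y$ be a neighborhood containing $u$ that extends farthest to the right. By Lemma~\ref{lem:round}, it suffices to compute $\val([1,n])$.

If $N[i]$ meets $[a,b]$, then playing $i$ leaves the two possibly empty intervals $[a,l_i-1]$ and $[r_i+1,b]$. No $N[j]$ meets both, since this would require $l_j<l_i$ and $r_j>r_i$. By additivity,
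\[
\val([a,b]\setminus N[i])=\val([a,l_i-1])+\val([r_i+1,b]).
\]
The values of all intervals can thus be computed in order of increasing length. This takes $O(n^3)$ arithmetic operations, on numbers that have $O(n)$ bits by Lemma~\ref{lem:value}(iii).
\qed

In a general interval graph, a long interval can dominate vertices on both sides of a short one, and the above recursion fails. Our reduction does not produce interval graphs either, so this part of the question from~\cite{BDKKR} remains open.

\begin{question}
What is the complexity of the {\sc Game Domination Problem} on interval graphs, and in particular on caterpillars?
\end{question}

The trees in Theorem~\ref{t:main} have bounded diameter, but their large degrees are essential to the proof.

\begin{question}
Is the {\sc Game Domination Problem} PSPACE-complete on trees of bounded maximum degree?
\end{question}

\end{document}
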